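\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}

\title{Bottom-Left Packing in the Right Order\\ Is Asymptotically Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bottom-left heuristic for strip packing: Rectangles enter a strip of width~1 one at a time, and each takes the lowest available position, as far to the left as possible. The only freedom is the order of the rectangles. Since the work of Baker, Coffman, and Rivest in 1980, the best asymptotic ratio known for any order has been~2, and there are instances on which every order loses a factor close to $\frac43$. We prove that the asymptotic ratio of the best order is~1. For rectangles of height at most $h_{\max}$, we compute in polynomial time an order that yields height at most $(1+\eps)\OPT+O(h_{\max}/\eps^6)$. For squares we obtain $\OPT+O(\sqrt{\OPT}\log\OPT)$. Both bounds hold for the classical heuristic, for its version with Tetris and gravity constraints, and even if rectangles can only be dropped vertically.
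\end{abstract}

\section{Introduction}

\subsection{Bottom-Left Packing}

A packing algorithm decides which object comes next and where it goes. A common way to simplify this task is to fix the second decision once and for all: every object goes as far down as it can, and then as far to the left. A packing is then described by a permutation, and many practical methods search only among these permutations; see, for example, Hopper and Turton~\cite{ht}. This raises a basic question. How much is lost by considering bottom-left packings only?

The obstacle is that the heuristic cannot be told to leave a gap empty. Near-optimal packings reserve space for objects that come later. In a bottom-left packing, any earlier object that fits falls into this space, and the displacement affects everything above it. In this paper we show that the order nevertheless gives enough control to come within a lower-order term of the optimum.

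\subsection{Problem Statement}

We are given a finite set of rectangles, each of width at most~1. They must be placed in the strip $[0,1]\times[0,\infty)$ without rotation and with disjoint interiors. By scaling the vertical axis, we assume that all heights are at most~1. The {\em height} of a packing is its largest occupied $y$-coordinate. We write $\OPT$ for the minimum height of a packing, with no restriction on how the rectangles reach their places, and $\alpha\le\OPT$ for their total area.

The {\em position} $(x,y)$ of a rectangle is its lower left corner. We refer to $y$-coordinates as {\em levels}, and write $(x,y)\preceq(x',y')$ if $y<y'$, or if $y=y'$ and $x\le x'$. A position $(x,y)$ in the strip is {\em open} for a rectangle of width $w$ if $x+w\le1$ and no placed rectangle meets $(x,x+w)\times(y,\infty)$. The heuristic has three natural versions. Each chooses the $\preceq$-smallest among the following positions.

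{\em Classical version}~\cite{bcr}: all positions that cause no overlap.

{\em Tetris and gravity version}~\cite{fks}: all positions that can be reached from above on a collision-free path that never rises.

{\em Drop version}: all open positions.

We use only one property that the three share. A {\em bottom-left rule} is any deterministic rule that places each rectangle, without overlap, at a position that is $\preceq$ all of its open positions. Given such a rule, our goal is to {\em feed} it the rectangles in an order that keeps the height small. We construct the order while simulating the rule, and count a placement as one step of the running time.

\subsection{Related Work}

\paragraph{Offline Strip Packing}
If positions may be chosen freely, the absolute ratio $\frac53+\eps$ can be achieved in polynomial time~\cite{hjps}. Kenyon and R\'emila~\cite{kr} achieve height $(1+\eps)\OPT+O(1/\eps^2)$, and Sviridenko~\cite{s} achieves $\OPT+O(\sqrt{\OPT\log\OPT})$. Han {\em et al.}~\cite{hiyz} reduce strip packing to bin packing by stacking rectangles of similar width, an idea related to the linear grouping of~\cite{fl,kr}. We use their reduction to plan which rectangles should lie side by side. These algorithms prescribe the positions, and their packings are in general not produced by a bottom-left rule.

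\paragraph{Bottom-Left with a Chosen Order}
Baker {\em et al.}~\cite{bcr} introduce the classical version. Their analysis shows that the order of decreasing width gives height at most $2\,\OPT+h_{\max}$, where $h_{\max}$ is the largest height of a rectangle. The absolute ratio of this order is 3 for rectangles and 2 for squares. Hougardy and Zondervan~\cite{hz2} give an order with absolute ratio $\frac{13}6$. To our knowledge, no order was known to have an asymptotic ratio below~2 for rectangles, even with unlimited time to find it.

The best order need not be optimal. Baker {\em et al.}~\cite{bcr} show that it can lose a factor arbitrarily close to $\frac{12}{11}$. Brown~\cite{b} raises this to $\frac54$, and Hougardy and Zondervan~\cite{hz1}, who ask for the ratio of the best order, raise it to $\frac43$. Huang {\em et al.}~\cite{hyc} show that the optimum is attainable if one may also choose the bottom-left corner that each rectangle occupies. A bottom-left rule does not offer this choice.

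\paragraph{Bottom-Left with Tetris and Gravity Constraint}
Fekete {\em et al.}~\cite{fks} prove that this version is asymptotically $3.5$-competitive for squares in arbitrary order. The worst order comes arbitrarily close to $\frac{10}3$ on some instances~\cite{hz1}. Other placement rules achieve $2.6154$~\cite{fks} and $2.37332$~\cite{r} online. For rectangles without rotation, no constant competitive ratio is possible~\cite{ae}, so some control over the order is necessary.

\subsection{Our Results}

We show that every bottom-left rule has asymptotic ratio~1 under a suitable order, which can be computed in polynomial time. The strategy {\em ColumnOrder} (Section~\ref{sec:col}) achieves $\OPT+O(\sqrt{\OPT}\log\OPT)$ for squares. The strategy {\em PillarOrder} (Section~\ref{sec:pil}) achieves $\OPT+O(\OPT^{6/7}+1)$ for arbitrary rectangles; this is our main result. Thus, constant-factor gaps like those of~\cite{bcr,b,hz1} occur only when $\OPT=O(h_{\max})$. Section~\ref{sec:low} explains why thin rectangles need the second strategy: on top of an unfavorable packing, they can lose a constant factor in every order.

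\section{The Strategy {\em ColumnOrder}}\label{sec:col}

A {\em stack} $K$ is a list of rectangles sorted by nonincreasing width. Its width $w(K)$ is the largest width in the list, and its height is the sum of the heights. It is {\em $\kappa$-stout} if the height of its tallest rectangle is at most $\kappa$ times the width of its narrowest one. A stack $K$ {\em dominates} $K'$ if every rectangle of $K$ is at least as wide as every rectangle of $K'$.

Fix a parameter $T\ge2$. To {\em cut} a set of rectangles, we sort it by nonincreasing width and repeatedly remove the longest prefix of height at most $T$. All resulting stacks, except possibly the last, have height greater than $T-1$; we call such stacks {\em full}. A {\em block} is a set of stacks of height at most $T$ that is linearly ordered by domination and has total width at most~1.

Given a set of squares, ColumnOrder cuts the squares with side length in $(2^{-j-1},2^{-j}]$, separately for each $j\ge0$. All these stacks are 2-stout. Those that are not full have total area at most $2T$ and are set aside. The full stacks are grouped into $m$ blocks, which are fed one after the other. The squares that were set aside come last.

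Assume $\OPT\ge2$. In the following sections we establish three facts.
\begin{itemize}
\item We can achieve $m\le \OPT/(T-1)+O(\log^2\OPT)$ (Lemma~\ref{lem:blocks}).
\item A block of $\kappa$-stout stacks can be fed so that the height grows by at most $T+3\kappa+1$ (Corollary~\ref{cor:block}).
\item Rectangles of total area $\beta$ can be fed so that the height grows by at most $3\beta+1$ (Lemma~\ref{lem:rest}). In particular, $\OPT\le3\alpha+1$.
\end{itemize}
Hence, the final height is at most
\[
m(T+7)+6T+1\le\OPT+O\bigl(\OPT/T+T\log^2\OPT\bigr).
\]
With $T=2+\Theta(\sqrt\alpha/\log(\alpha+2))$ we obtain:

\begin{theorem}\label{thm:squares}
For every bottom-left rule and every set of squares with $\OPT\ge2$, ColumnOrder computes in polynomial time an order that yields height $\OPT+O(\sqrt{\OPT}\log\OPT)$.
\end{theorem}

\paragraph{Definitions}
The {\em front} of a packing is the highest level of a bottom side, or 0 if the packing is empty. The front never decreases, and the height exceeds it by at most~1. A rectangle {\em protrudes} if its top side is strictly above the front. No rectangle lies above a protruding one. In particular, if a rectangle protrudes just after it is placed, then its position was open.

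A {\em ledge} is a segment $[a,b]\times\{z\}$ with $a<b$ such that
\begin{itemize}
\item it is part of the bottom of the strip or of the top side of a rectangle, which then {\em carries} it;
\item its level $z$ is at least the front; and
\item no rectangle meets $(a,b)\times(z,\infty)$.
\end{itemize}
A {\em system} is a finite set of ledges whose intervals $(a,b)$ are disjoint. Its {\em first} ledge is the one with the $\preceq$-smallest left endpoint. Two ledges with overlapping intervals have the same level, and the same carrier if this level is positive. Therefore, if a protruding rectangle carries no ledge of a system, its top side can be added to the system.

\paragraph{Outline of the Analysis}
We do not try to predict where each rectangle goes. Instead, we keep one ledge for each stack, and show that a rectangle that falls below its ledge does no harm (Section~\ref{sec:basic}). Then we show how to obtain the ledges on top of an arbitrary packing (Section~\ref{sec:start}). Finally, we bound the number of blocks (Section~\ref{sec:form}). All lemmas hold for rectangles.

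\subsection{Basic Properties of Bottom-Left Rules}\label{sec:basic}

\begin{lemma}\label{lem:one}
Let $L=[a,b]\times\{z\}$ be the first ledge of a system. If we feed a rectangle $R$ of width $w\le b-a$, it is placed at some $(x,y)\preceq(a,z)$, and all other members of the system remain ledges. Moreover:
\begin{itemize}
\item[(i)] If $y<z$, then $L$ remains a ledge. We say that $R$ {\em sinks}.
\item[(ii)] If $y=z$, then $R$ protrudes, $x+w\le b$, and $[\max\{a,x+w\},b]\times\{z\}$ is a ledge unless it is a point. We say that $R$ {\em lands}.
\end{itemize}
\end{lemma}

\begin{proof}
The position $(a,z)$ is open, so $(x,y)\preceq(a,z)$, and the front remains at most $z$. Consider a member of the system at a level $z'>y$. If $R$ met the region above it, then $R$ would overlap its carrier just below level $z'$. Hence, this member remains a ledge. For $y<z$ this covers the whole system.

For $y=z$ we have $x\le a$, so $R$ ends at $x+w\le b$. All other members at level $z$ begin at or to the right of $b$, so $R$ does not affect them, nor the part of $L$ to its right. The new front is $z$, so $R$ protrudes.
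\end{proof}

Suppose that each ledge of a system is tied to a stack whose remaining rectangles are no wider than the ledge. Several ledges may share a stack. To {\em serve} the system, we take its first ledge and feed the next rectangle of that ledge's stack. If the rectangle lands, its top side replaces the ledge. Ledges of empty stacks are dropped. By Lemma~\ref{lem:one}, we again have a system of the same kind, and {\em the right endpoint of a ledge never moves to the right}.

\begin{lemma}\label{lem:run}
Consider a system in a packing of height $H$. Suppose that stacks of height at most $T'$ are assigned to its ledges, and that the total width assigned to each ledge is at most its length. Then the stacks can be fed so that the final height is at most $H+T'$.
\end{lemma}

\begin{proof}
Subdivide the ledges so that each stack has its own, and serve until all stacks are empty. For each stack, the level of its ledge plus its remaining height never increases, so this sum is at most $H+T'$. No rectangle is placed above the level of its ledge.
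\end{proof}

For leftover rectangles we use the gap-counting argument of~\cite{bcr,hz2}.

\begin{lemma}\label{lem:rest}
Feeding rectangles of total area $\beta$ by nonincreasing width raises the height of any packing by at most $3\beta+1$.
\end{lemma}

\begin{proof}
Let $H$ be the initial height and $t$ the final front. For $H\le z<t$, consider the moment before the first rectangle $R$ is placed above level $z$, and let $w$ be its width. The rectangles that reach above $z$ all meet level $z$. They are new, so each has width at least $w$. Let $j$ be their number. Since $R$ has no open position at level $z$, we have $j\ge1$, and each of the at most $j+1\le2j$ gaps at this level is shorter than $w$. Thus, at least a third of the level is covered. Integrating over $z$ gives $t-H\le3\beta$.
\end{proof}

\subsection{Starting the Columns}\label{sec:start}

Let $K_1,\ldots,K_k$ be stacks such that for $i<j$, either $K_i$ dominates $K_j$ or both are the same stack. Let $c_i$ be the initial width of $K_i$, let $s_i=c_1+\cdots+c_i$ with $s_0=0$, and assume $s_k\le1$. We want ledges $L_1,\ldots,L_k$, where $L_i$ is the whole top side of a rectangle from $K_i$ and is tied to $K_i$. We obtain them one at a time, and must keep the earlier ones usable meanwhile.

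Suppose that the system consists of such ledges $L_j$ with $j<i$, and let $R$ be the next rectangle of $K_i$. A {\em step for $K_i$} works as follows. If the system is empty, or if $R$ has an open position below the level of the first ledge, we feed $R$ and call it a {\em trial}. Otherwise, we serve the system.

\begin{lemma}\label{lem:step}
In a step for $K_i$:
\begin{itemize}
\item[(i)] A trial leaves all ledges intact.
\item[(ii)] A served rectangle that sinks does not protrude.
\item[(iii)] If $R$ has an open position at level $z$, the rectangle that is fed is placed at level at most $z$.
\end{itemize}
\end{lemma}

\begin{proof}
The rectangle $R$ is no wider than any ledge, and no wider than the rectangle that would be served. If the system is nonempty, a trial sinks, so (i) follows from Lemma~\ref{lem:one}. If a served rectangle sank and protruded, its position would have been open, also for $R$, and we would have made a trial. This proves (ii). Part (iii) is immediate for a trial. If we serve, then the first ledge has level at most $z$, and Lemma~\ref{lem:one} applies.
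\end{proof}

\begin{lemma}\label{lem:start}
Let the stacks be $\kappa$-stout. Starting from any packing of height $H$, we can feed prefixes of them so that the height is at most $H+3\kappa+1$, and there is a system with a ledge $L_i$ within $[0,s_i]$ for every $i$ for which $K_i$ is not yet empty.
\end{lemma}

\begin{proof}
We proceed in stages $i=1,\ldots,k$. Put $u=s_{i-1}$. Stage $i$ makes steps for $K_i$ until $K_i$ is empty, or until a trial protrudes and has its left side at or to the left of $u$. In the second case, its top side becomes $L_i$. This ledge lies within $[0,s_i]$ and stays there when it is served.

It remains to bound the height. We find levels $z_0=H$ and $z_i\le z_{i-1}+3\kappa c_i$ such that after stage $i$, the front is at most $z_i$ and $(s_i,1)\times(z_i,\infty)$ is empty. Let $\omega\le c_i$ be the smallest width in $K_i$, so all trials of stage $i$ have height at most $\kappa\omega$.

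During the stage, we maintain an empty region $Z=(u,\rho)\times(z,\infty)$ that is at least as wide as the next rectangle of $K_i$, with $z$ at least the front. Initially, $\rho=u+c_i$ and $z=z_{i-1}$. The position $(u,z)$ is open, so by Lemma~\ref{lem:step}(iii) each step keeps the front at most $z$.

Suppose that a rectangle $O$ enters $Z$. Then $O$ protrudes. Served rectangles either land within $[0,u]$ or do not protrude, so $O$ is a trial. Unless the stage ends, $O$ begins to the right of $u$. Its position is $\preceq(u,z)$, so its bottom is strictly below $z$. We update $Z$ by making $(\rho,z)$ the upper right corner of $O$. The new region is empty, because each of its points lies in the old region or above $O$. It is wider than $O$, and $z$ has grown by at most $\kappa\omega$.

After the first update we have $\rho-u<2c_i$. In every later update, $O$ and the rectangle $O'$ of the previous update both contain points just below level $z$. As $O$ begins to the left of $\rho$, it must lie entirely to the left of $O'$. Thus, $\rho$ decreases by at least $\omega$. Since $\rho-u>\omega$ after every update, there are fewer than $2c_i/\omega$ updates.

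At the end of the stage, put $z_i=z+\kappa\omega$. Every rectangle of this stage that extends to the right of $u$ is a trial or does not protrude, so its top is at most $z_i$. Furthermore,
\[
z_i-z_{i-1}\le(2c_i/\omega+1)\,\kappa\omega\le3\kappa c_i .
\]
Summing over all stages, the final front is at most $H+3\kappa$.
\end{proof}

Lemma~\ref{lem:start} followed by Lemma~\ref{lem:run} gives:

\begin{corollary}\label{cor:block}
A block of $\kappa$-stout stacks can be fed so that the height of any given packing grows by at most $T+3\kappa+1$.
\end{corollary}

\subsection{Forming the Blocks}\label{sec:form}

Grouping stacks into blocks is a bin packing problem. A {\em configuration} is a multiset of item sizes with sum at most~1. Let $LP$ be the least total weight of a nonnegative weighting of the configurations that covers each size at least as often as it occurs in the input. The algorithm of Karmarkar and Karp~\cite{kk} runs in polynomial time and uses at most $LP+O(\log^2(LP+2))$ bins; see also~\cite[Section~4.6]{ws}. We combine it with the reduction of~\cite{hiyz}.

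\begin{lemma}\label{lem:blocks}
Let $K_1,K_2,\ldots$ be disjoint full stacks of input rectangles, each dominating the next, and let $\lambda=\OPT/(T-1)$. In polynomial time, we can group them into at most $\lambda+O(\log^2(\lambda+2))$ blocks.
\end{lemma}

\begin{proof}
Take an optimal packing and a horizontal line that contains no side of a rectangle. For each $j\ge2$, count every rectangle of $K_{j-1}$ on this line as an item of size $w(K_j)$. This gives a configuration. Give each configuration the measure of its lines, divided by $T-1$, as its weight. Since $K_{j-1}$ is full, the item $w(K_j)$ is covered at least once. One more configuration covers $w(K_1)$. Hence, $LP\le\lambda+1$.
\end{proof}

\section{The Strategy {\em PillarOrder}}\label{sec:pil}

For general rectangles, $\kappa$ is unbounded, and starting very narrow stacks by Lemma~\ref{lem:start} is too expensive. Instead, we start many of them at once on the top side of a wide rectangle. This needs wide rectangles across the whole strip. But these move to the left and leave a margin on the right, which may be almost half of the strip. We therefore erect a narrow {\em pillar} that holds a column of wide rectangles against the right side. When the column outgrows the pillar, it moves back to the left and leaves a ledge in the margin.

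\subsection{The Algorithm}

Let $0<\eps\le\frac15$ be rational, $\delta=\eps^3$, and $T=\delta\alpha$. If $\alpha<\delta^{-2}$, we simply apply Lemma~\ref{lem:rest}. From now on, assume $\alpha\ge\delta^{-2}$, that is, $\delta T\ge1$. A rectangle is {\em wide} if its width exceeds $\eps$, {\em narrow} if its width is at most $\delta$, and {\em medium} otherwise. PillarOrder works as follows.

\begin{enumerate}
\item Cut each of the three classes, and set aside the stacks that are not full.
\item Group the wide stacks into blocks by Lemma~\ref{lem:blocks}.
\item Add the medium stacks and then the narrow stacks by Next Fit: pass through the blocks once, move on whenever the next stack does not fit, and append new blocks as needed. Then set aside the narrow stacks of the first and the last block that received any.
\end{enumerate}
Every block that still has a narrow stack now has no medium stack, and its total width exceeds $1-\delta$. We call it {\em mixed} if it has a wide stack, and {\em narrow} otherwise. The remaining blocks are {\em plain}.
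\begin{enumerate}\setcounter{enumi}{3}
\item Let $\alpha_1$ be the area of the rectangles in the narrow blocks. Cut them again, with $T_1=1+\alpha_1/(1-\delta)$ in place of $T$. Feed them by Lemma~\ref{lem:run}, using the bottom of the strip as the ledge.
\item Feed the mixed blocks by Lemma~\ref{lem:mixed} below, and set aside whatever they leave over.
\item Feed the plain blocks by Corollary~\ref{cor:block}, with $\kappa=1/\delta$.
\item Feed everything that was set aside by Lemma~\ref{lem:rest}.
\end{enumerate}

Step~4 is possible because its first stack has width at most $\delta$, and every other stack has width at most the area of its predecessor divided by $T_1-1$. The widths therefore sum to at most~1.

\subsection{Analysis}

The {\em spread} $d(K)$ of a stack is the difference between its largest and smallest width. The spread $d(B)$ of a block is the sum of the spreads of its stacks. The stacks of Step~1 are linearly ordered by domination, so
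\begin{equation}\label{eq:spread}
\sum_K d(K)\le1 .
\end{equation}
Removing rectangles from a stack increases neither its width, nor its height, nor its spread.

We begin with the pillar, using the notation of Section~\ref{sec:start}.

\begin{lemma}\label{lem:pillar}
Suppose that Lemma~\ref{lem:start} has produced ledges $L_1,\ldots,L_k$, that no stack is empty, and that the height is now $H$. Put $c=c_k$ and $r=1-s_k$, and let $\eta$ be at least the sum over $i=1,\ldots,k$ of the initial spread of $K_i$. Assume
\[
3\eta+\delta<r<c ,
\]
and let $N$ be a set of narrow rectangles. We can feed rectangles from $N$ and prefixes of the stacks, keeping the height at most $H+4$, until one of the following happens:
\begin{itemize}
\item[(i)] $N$ or one of the stacks is empty; or
\item[(ii)] there is a system $L_1,\ldots,L_k,E$, where $L_i$ is the top side of a rectangle from $K_i$, and $E$ has length at least $r-3\eta-\delta$.
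\end{itemize}
\end{lemma}

\begin{proof}
Assume that (i) does not occur. Put $u=s_{k-1}$ and $v=u+r-2\eta$; note that $v\le1-c$. All rectangles of the stacks have width at least $c-\eta>\eta$. At all times, $L_1,\ldots,L_{k-1}$ lie within $[0,u]$ and leave a length of at most $\eta$ of this interval uncovered. Therefore:
\begin{itemize}
\item[$(*)$] If the top side of another rectangle from the stacks forms a system with $L_1,\ldots,L_{k-1}$, then its right endpoint is at least $u+c-2\eta>v$.
\end{itemize}
There are four phases. In Phases 1 and 4 we serve $L_1,\ldots,L_k$. If a rectangle sinks and protrudes in one of these two phases, its top side can be taken as $E$, and we are done. So we assume that this does not happen.

\smallskip\noindent{\bf Phase 1: Clearing the margin.}
Serve until the first ledge is $L_k$ and its level $z$ is at least $H$. Then $z\le H+1$. Rectangles placed before this phase have top at most $H$. Rectangles that sank, and carriers that were replaced, have top at most the front, which is at most $z$. Thus, only the carriers of $L_1,\ldots,L_{k-1}$ can reach above $z$.

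Write $L_k=[a,b]\times\{z\}$. From $b\le u+c$ we get $a\le u+\eta<v-\delta$, and $(*)$ gives $b>v$.

\smallskip\noindent{\bf Phase 2: Erecting the pillar.}
While $a\le v-\delta$, feed a shortest remaining rectangle of $N$. If it lands, shorten $L_k$ as in Lemma~\ref{lem:one}(ii), which increases $a$ by at most $\delta$. Whenever we feed a rectangle, $L_k$ is still the first ledge and is longer than $\delta$, so Lemma~\ref{lem:one} applies.

The last rectangle $P$ of this phase is the pillar. It has landed at level $z$, and its right side is at some $p\in(v-\delta,v]$. Let $z_P\le H+2$ be the level of its top. No rectangle of this phase is taller than $P$. Those that landed end at or to the left of $p$, and those that sank have their top strictly below $z_P$. Let $z'$ be the maximum of $z$ and the tops of those that sank. Then $z\le z'<z_P$, and
\[
Z=(p,1)\times(z',\infty)
\]
is empty and has width at least $c$. We drop $L_k$ from the system.

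\smallskip\noindent{\bf Phase 3: Moving the column to the right.}
Make steps for $K_k$ until a trial reaches above $z'$. While $Z$ is empty, the position $(p,z')$ is open for the next rectangle of $K_k$, so each step keeps the front at most $z'$. Served rectangles land within $[0,u]$ or do not protrude. Hence, $Z$ remains empty until the last trial is fed.

This trial has its bottom at most at level $z'$, and it protrudes. By $(*)$, it extends to the right of $p$. Its bottom is below $z_P$ and its top is above $z$, so it shares an interval of levels with $P$. Therefore, it lies within $[p,1]$. Its top side becomes the new $L_k$.

\smallskip\noindent{\bf Phase 4: Moving the column back.}
Serve until a rectangle fed for $L_k$ lands at a level $y\ge z_P$. Every earlier rectangle that lands for $L_k$ in this phase does so at a level in $(z,z_P)$. By the argument of Phase~3, it lies within $[p,1]$. Thus, just before the last placement, $L_k=[a,b]\times\{y\}$ with $a\ge p$ and $b-a\ge c-\eta$.

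At this moment, only the carriers of $L_1,\ldots,L_{k-1}$ can reach above $y$. Indeed, the rectangles from $N$ have top at most $z_P$, the unsuccessful trials have top at most $z'$, and all other rectangles are accounted for as in Phase~1. So $(u,y)$ is open, and the last rectangle ends at or to the left of $u+c$. Its top side becomes $L_k$, and we let $E$ be the remainder of the old ledge given by Lemma~\ref{lem:one}(ii). Its length is at least
\[
\min\{b-a,\;b-u-c\}\ge\min\{c-\eta,\;p-u-\eta\}\ge r-3\eta-\delta .
\]
Finally, $y\le z_P+1\le H+3$. In every phase the front is at most $H+3$, so the height is at most $H+4$, also if we stop early.
\end{proof}

The wide rectangles of a block may all sink into holes of the earlier packing before they provide any ledges. We allow this outcome, and show afterwards that it is rare. Let $D=5/\eps^2$.

\begin{lemma}\label{lem:mixed}
On top of any packing, a mixed block $B$ can be fed with one of two outcomes:
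\begin{itemize}
\item[(a)] The height grows by at most $T+D$, and the rectangles left over have area at most $(4d(B)/\eps+2\eps^2)\,T$.
\item[(b)] The height grows by at most $D$, and all wide rectangles of $B$ are placed.
\end{itemize}
\end{lemma}

\begin{proof}
We make a sequence of attempts. At the start of an attempt, let $K_1,\ldots,K_q$ be the nonempty wide stacks of $B$ in order of domination, with their current widths $c_1,\ldots,c_q$. Repeat the last stack as $K_{q+1}=\cdots=K_k=K_q$, where $k\ge q$ is maximal with $s_k\le1$. Then $r=1-s_k<c_k$ and $k\le1/\eps$, so we may take $\eta=d(B)/\eps$.

Apply Lemma~\ref{lem:start} with $\kappa=1/\eps$. If $r>3\eta+\delta$, continue with Lemma~\ref{lem:pillar}, where $N$ consists of the remaining narrow rectangles of $B$. As soon as a wide stack becomes empty, abort the attempt and begin a new one. There are at most $1/\eps$ attempts, and each raises the height by at most $3/\eps+5\le4/\eps$.

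If all wide stacks become empty, we have outcome (b). If $N$ becomes empty, we feed the rest of $B$ by Corollary~\ref{cor:block}. Nothing is left over, and the total increase is at most $4/\eps^2+T+3/\eps+1\le T+D$. This is outcome (a).

Otherwise, some attempt is completed. We keep $L_1,\ldots,L_q$ for the wide stacks. The other ledges are $L_{q+1},\ldots,L_k$ and, if $r>3\eta+\delta$, also $E$. There are at most $1/\eps$ of them, and in both cases their total length is at least
\[
(s_k-s_q-\eta)+(r-3\eta-\delta)=1-s_q-4\eta-\delta .
\]
The narrow stacks have total width at most $1-s_q$. Assign them to these ledges by Next Fit. If some stack remains unassigned, then less than $\delta$ of each ledge is unused. So the unassigned stacks have total width at most $4\eta+\delta+\delta/\eps\le4\eta+2\eps^2$. We leave them over and feed all other stacks by Lemma~\ref{lem:run}. This is outcome (a).
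\end{proof}

\begin{theorem}\label{thm:main}
For every bottom-left rule and every set of rectangles of height at most~1, PillarOrder computes in polynomial time an order that yields height at most
\[
(1+O(\eps))\,\OPT+O(\eps^{-6}),
\]
with absolute implied constants. For a suitable $\eps$, the height is at most $\OPT+O(\OPT^{6/7}+1)$.
\end{theorem}

\begin{proof}
For $\alpha<\delta^{-2}$, the first bound follows from Lemma~\ref{lem:rest}. Otherwise, we have $\delta T\ge1$ and $\OPT\le3\alpha+1\le4\alpha$. Let $m$ be the number of blocks, and let $f$ be the number of mixed blocks with outcome (b). We prove two claims.

\smallskip\noindent{\bf Claim A:} $mT\le(1+O(\eps))\,\OPT$. In particular, $mT=O(\alpha)$ and $m=O(1/\delta)$.

\smallskip\noindent{\bf Claim B:} $fT=O(\eps\alpha+\eps^{-6})$.

\smallskip\noindent{\bf Proof of Claim A:}
For $\lambda=\OPT/(T-1)$ we have $\lambda T\le(1+2\delta)\OPT$ and $\lambda=O(1/\delta)$. If Step~3 appends no block, the claim follows from Lemma~\ref{lem:blocks}, because $T\log^2(1/\delta)=O(\eps\alpha)$. Otherwise, Next Fit fills all blocks but the last to a width greater than $1-\eps$. A full stack $K$ has area at least $(T-1)(w(K)-d(K))$. With~\eqref{eq:spread}, this gives
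\[
(m-1)(1-\eps)\le\sum_{K\text{ full}}w(K)\le\frac{\alpha}{T-1}+1\le\lambda+1 ,
\]
and the claim follows again.

\smallskip\noindent{\bf Proof of Claim B:}
We compare the height and the packed area after Step~5. Let $g$ be the number of mixed blocks with outcome (a). Step~4 ends at height at most $T_1\le\alpha_1+2\delta\alpha+1$. So the height after Step~5 is at most
\begin{equation}\label{eq:height}
\alpha_1+2\delta\alpha+1+gT+mD .
\end{equation}
A mixed block $B$ has total width greater than $1-\delta$, and hence area at least
\[
(T-1)(1-\delta-d(B))\ge(1-2\delta-d(B))\,T .
\]
With outcome (a), we therefore place an area of at least $(1-3\eps^2-5d(B)/\eps)\,T$ from $B$. With outcome (b), we place a full wide stack, which has area at least $\eps(T-1)$. By~\eqref{eq:spread}, the packed area is at least
\begin{equation}\label{eq:area}
\alpha_1+gT-3\eps^2mT-5T/\eps+f\eps(T-1).
\end{equation}
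The strip has width~1, so \eqref{eq:area} is at most \eqref{eq:height}. Using Claim~A and $T=\eps^3\alpha$, we get
\[
f\eps(T-1)\le2\delta\alpha+1+mD+3\eps^2mT+5T/\eps=O(\eps^2\alpha+\eps^{-5}),
\]
which proves the claim.

\smallskip
Now we add up the heights. Steps 1 and 3 set aside an area of at most $5T$. A block with outcome (b) leaves over an area of at most $T$. By~\eqref{eq:spread}, the blocks with outcome (a) together leave over at most $4T/\eps+2\eps^2mT$. Hence, the area fed in Step~7 is $\beta=O(\eps\alpha+\eps^{-6})$.

Each narrow block contributes at most $T$ to $\alpha_1$. Each mixed or plain block raises the height by at most $T+3/\delta+1$, since $D\le3/\delta$. The final height is therefore at most
\[
mT+m(3/\delta+1)+(2\delta\alpha+1)+(3\beta+1)\le(1+O(\eps))\,\OPT+O(\eps^{-6}).
\]
For the second bound, choose $\eps=\Theta((\alpha+1)^{-1/7})$ and use $\alpha\le\OPT\le3\alpha+1$.

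There are no more stacks than rectangles, and every rectangle is fed once. Choosing the next rectangle requires only finding the first ledge and testing for an open position. Both take polynomial time, as does Lemma~\ref{lem:blocks}.
\end{proof}

Dividing $\eps$ by a constant and undoing the vertical scaling gives the bound $(1+\eps)\OPT+O(h_{\max}/\eps^6)$ stated in the abstract.

\section{Lower Bounds}\label{sec:low}

ColumnOrder works on top of any packing, whereas PillarOrder uses the flat bottom of the strip in Step~4. This difference cannot be avoided, and the linear dependence on $\kappa$ in Corollary~\ref{cor:block} is optimal. We show both with a variant of the checkerboard of Baker {\em et al.}~\cite{bcr} in which all rectangles are congruent, so that their order is irrelevant.

\begin{theorem}
Let $n\ge2$ be even and $w=2/(3n)$. There is a packing of height~1 with the following property. If we add $(n+2)/w$ rectangles of width $w$ and height~1, which on their own have $\OPT=n+2$, then every bottom-left rule reaches height at least $n+2+(n-1)/12$.
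\end{theorem}

\begin{proof}
The initial packing is a descending staircase of $n$ rectangles. For $0\le j<n$, the $j$th one is $[3jw/2,\,3(j+1)w/2]\times[0,\tau_j]$, where $\tau_j=1-j/(2n)$. We show by induction on $i$ that for $0\le i\le j<n$, the final packing has a rectangle $A_{i,j}$ at
\[
(x,y)=\bigl((3j-i)w/2,\;\tau_j+i\bigr).
\]
Since $y\le n$ and the added area is $n+2$, some rectangle is placed above level $y$. Let $R$ be the first rectangle that is placed above $y$ or meets $Z=(x,x+w)\times(y,\infty)$. When $R$ is fed, $(x,y)$ is open. So its position is $\preceq(x,y)$, and $R$ meets $Z$.

For $i=0$, the staircase and the left side of the strip leave only the position $(x,y)$. For $i\ge1$, the rectangle $A_{i-1,j-1}$ has its right side at $x$ and extends both below and above $y$. The rectangle $A_{i-1,j}$ spans $[x+w/2,\,x+3w/2]$ and has its top at $y$. The gap between them is too narrow for $R$, so $R$ is placed at level $y$. Then $A_{i-1,j-1}$ forces its left side to be at $x$.

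For $0\le i<j<n$, the rectangles $A_{i,j-1}$ and $A_{i,j}$ have an empty gap of width $w/2$ and height at least $\frac12$ between them. These gaps are disjoint, and their total area is at least $\binom n2w/4=(n-1)/12$.
\end{proof}

The added rectangles form one block with $T=n+2$ and $\kappa=3n/2$, and they raise the height by $T+\Omega(\kappa)$ as $n$ grows.

\section{Conclusion}

The asymptotic ratio of the bottom-left heuristic under its best order is~1, with or without Tetris and gravity constraints, and an order that attains this ratio can be found in polynomial time. Consequently, a method that searches only among permutations gives up at most a lower-order term when the optimum is large compared with the tallest rectangle.

Our bounds do not improve the absolute ratio of the best order, which remains between $\frac43$~\cite{hz1} and $\frac{13}6$~\cite{hz2} for the classical version. Theorem~\ref{thm:main} does show that this ratio is determined by instances with $\OPT=O(h_{\max})$.

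We do not expect the exponent $\frac67$ to be tight. It results from the cost of starting the medium stacks and from the factor $1/\eps$ lost in Claim~B. It is open whether the bound of Theorem~\ref{thm:squares} holds for all rectangles, and we know of no instance on which the best order, started from an empty strip, exceeds the optimum by more than $O(h_{\max})$.

\end{document}
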